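\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\X}{{\cal X}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\reg}{X_0^{\rm reg}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill\rule{2.1mm}{2.1mm}\medskip}

\begin{document}
\title{{\bf Degeneration of K\"ahler-Einstein Manifolds:}\\
{\Large\bf A Short Proof in the Normal Crossing Case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tian, Leung-Lu and Ruan that negative K\"ahler-Einstein metrics converge, along a normal crossing degeneration with smooth total space, to the complete K\"ahler-Einstein metric on the regular part of the central fibre. The proof needs neither curvature estimates for an approximate metric nor pluripotential theory. It rests on a maximum principle in which the coordinate chart varies together with the point. We also recover Ruan's bound for the Weil-Petersson metric.
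\end{abstract}

\section{Introduction}

By the work of Aubin \cite{Aubin} and Yau \cite{Yau}, a compact complex manifold with ample canonical bundle has a unique K\"ahler metric with ${\rm Ric}(g)=-g$. Cheng and Yau \cite{CY} studied complete metrics of this kind on open manifolds. Such a metric exists on the complement of a simple normal crossing divisor $D$ in a projective manifold $Y$ whenever $K_Y+D$ is ample \cite{Kob,TY}, and it is called the Cheng-Yau metric. This paper is about how the compact metrics degenerate to the complete ones.

Let $\pi:\X\to B$ be a proper holomorphic map from a complex manifold of dimension $n+1$ to a disc with coordinate $t$, and put $X_t=\pi^{-1}(t)$. We assume throughout that $X_t$ is smooth for $t\ne0$, that $X_0=D_0+\cdots+D_l$ is a reduced divisor with smooth components crossing normally, and that $K_{X_0}=K_\X|_{X_0}$ is ample. We write $\reg$ for the regular part of $X_0$, and $g_{E,t}$ for the K\"ahler-Einstein metric of $X_t$. Its K\"ahler form satisfies $\omega_{E,t}=\ddb\log\omega_{E,t}^n$.

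Tian \cite{Tian} proved that $g_{E,t}$ converges to the Cheng-Yau metric of $\reg$ when no three of the $D_i$ meet. Leung and Lu \cite{LL} and Ruan \cite{Ruan} removed this restriction. These proofs have three steps: a background metric, an approximate metric, and the Monge-Amp\`ere estimates of Aubin and Yau. In Ruan's version, the last step is a theorem quoted from \cite{Tian}. To apply it, he bounds the curvature of the approximate metric, its Ricci potential, and all their derivatives, uniformly on the collapsing fibres. Song \cite{Song} later treated all stable degenerations (see also \cite{SSW}). His proof uses the $L^\infty$-estimates of pluripotential theory and, for the metric limit, Cheeger-Colding theory and the partial $C^0$-estimate.

We keep Ruan's approximate metric, but we use only its size and its volume form. In each chart it is comparable to a sum of squares of explicit $1$-forms $\beta_j$. Bochner's formula on the K\"ahler-Einstein manifold gives $\Delta\log|\beta_j|^2\ge-1$, and no other curvature enters. These functions are only locally defined, so we add a bounded weight and maximize over all points, all indices and all charts at once. The weight forces the maximum into the interior of a chart. The result is a uniform two-sided bound for $g_{E,t}$ on the whole of $X_t$ (theorem \ref{main}). Convergence follows, and the existence and completeness of the limit metric come with it.

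\begin{theorem}\label{conv}
The manifold $\reg$ carries a complete K\"ahler metric $g_{E,0}$ with ${\rm Ric}(g_{E,0})=-g_{E,0}$, and $g_{E,t}$ converges to it in the sense of Cheeger-Gromov. More precisely, for small $t\neq0$ there are smooth open embeddings $\psi_t:\reg\to X_t$ such that
\begin{enumerate}
\item[(1)] $X_t\setminus\psi_t(\reg)$ is a finite union of submanifolds (with corners) of real codimension one;
\item[(2)] $\psi_t^*g_{E,t}\to g_{E,0}$ in $C^\infty$ on compact subsets of $\reg$ as $t\to0$.
\end{enumerate}
\end{theorem}

This is theorem 1.1 of \cite{Ruan}. The formulation of convergence given there is obtained by restricting $\psi_t$ to an exhaustion of $\reg$ by compact sets. The same two-sided bound yields the second theorem of that paper.

\begin{theorem}\label{wp}
Near $t=0$ the Weil-Petersson metric of the family is at most $\displaystyle\frac{C\,|dt|^2}{|t|^2\,|\log|t||^3}$. Hence $t=0$ lies at finite Weil-Petersson distance.
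\end{theorem}

Apart from the Aubin-Yau theorem, we quote two standard analytic facts. Neither involves a degeneration.

\medskip
\noindent{\bf (R)} {\em Let $f$ be a smooth real function on a ball in $\mathbb C^n$ with $\det(f_{p\bar q})=e^f$ and $C^{-1}I\le(f_{p\bar q})\le CI$. On any smaller concentric ball, the $C^m$-norm of $f$ is bounded in terms of $m$, $n$, $C$ and the radii.} (Here $f$ and its Laplacian are bounded, which gives an interior $C^1$ bound. The complex Evans-Krylov estimate \cite{Wang} and Schauder theory then apply.)

\medskip
\noindent{\bf (U)} {\em A complex manifold has at most one complete K\"ahler metric with ${\rm Ric}(g)=-g$} (\cite{Schwarz}, \cite[proposition 5.5]{CY}).
\medskip

Several ideas below are borrowed. The approximate metric is the restriction of a Carlson-Griffiths metric \cite{CG}, and its volume estimate is proposition 3.1 of \cite{Ruan}, which we reprove. Bounding a K\"ahler-Einstein metric from below by the Chern-Lu form of the Schwarz lemma \cite{Lu,Schwarz} is a known technique. It is used in \cite{JMR} with an upper curvature bound for the reference metric, and in \cite{Song} with barrier functions. Our weights resemble those in Richberg's gluing of plurisubharmonic functions \cite{Rich}. The maps $\psi_t$ are a version of Clemens' construction \cite{Clemens}, and estimating the Weil-Petersson metric by an explicit lift of $t\,\partial/\partial t$ follows \cite{Tian,Ruan}. Our contribution is the proof of theorem \ref{main}, which replaces propositions 3.2 and 3.3 of \cite{Ruan} and the global Monge-Amp\`ere estimate taken there from \cite{Tian}.

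Sections 2 and 3 set up the charts and the approximate metric. Section 4 proves theorem \ref{conv}, and section 5 proves theorem \ref{wp}.

\medskip
\noindent{\bf Note on notation:} The parameter $t\neq0$ is always small, and $\tau=-\log|t|^2$. Constants may depend on a chart, but never on $t$. For positive functions or forms, $P\sim Q$ means $C^{-1}Q\le P\le CQ$.

\section{Construction of the background metric and the charts}

Ampleness is an open condition in a proper family. So after shrinking $B$, some sections $\Omega_\nu$ of a power $K_\X^m$, together with $t$, embed $\X$ in the product of a projective space with $B$. Then
\[
\hat V=e^{|t|^2}\Big(\sum_\nu|\Omega_\nu|^2\Big)^{1/m}
\]
is a smooth volume form on $\X$, and $\hat\omega=\ddb\log\hat V$ is a K\"ahler form. We shrink $B$ once more, so that these data and the Hermitian metrics chosen below are smooth up to the boundary of $\X$.

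By a {\em chart} we mean an open set $U\Subset\X$ with holomorphic coordinates $(z_0,\dots,z_n)$, defined near $\bar U$, in which
\[
|z_j|\le\tfrac12,\qquad t=z_0\cdots z_k,
\]
and the hyperplanes $z_j=0$, $j\le k$, are cut out by distinct components of $X_0$. When working in one chart we number these components $D_0,\dots,D_k$. Every point of $X_0$ lies in a chart. On $\bar U\setminus X_0$ put
\[
b_j=-\log|z_j|^2\ge1,\quad \beta_j=\frac{dz_j}{b_jz_j}\quad(j\le k),\qquad\qquad \beta_j=dz_j\quad(j>k).
\]
From $t=z_0\cdots z_k$ we get
\begin{equation}\label{rel}
b_0+\cdots+b_k=\tau,\qquad (b_0\beta_0+\cdots+b_k\beta_k)|_{X_t}=0.
\end{equation}

Fix finitely many charts $U_\alpha$ and functions $\eta_\alpha\in C^\infty_c(U_\alpha)$ with $0\le\eta_\alpha\le1$, such that $\max_\alpha\eta_\alpha=1$ near $X_0$. By properness this equality holds on $X_t$ for small $t$.

\section{Construction of the approximate metric}

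Let $s_i$ be a section of ${\cal O}(D_i)$ defining $D_i$. Choose Hermitian metrics on these line bundles and put $a_i=-\log\|s_i\|^2$. On $\X\setminus X_0$ define $V=\hat V/\prod_ia_i^2$ and
\begin{equation}\label{om}
\omega=\ddb\log V=\Big(\hat\omega-\sum_i\frac2{a_i}\ddb a_i\Big)+2\sum_i\frac{\ii\partial a_i\wedge\bar\partial a_i}{a_i^2}.
\end{equation}
The forms $\ddb a_i$ extend smoothly to $\X$, and they do not change when the Hermitian metrics are multiplied by constants. We choose these constants so that $a_i\ge1$ and the bracket in (\ref{om}) lies between $\frac12\hat\omega$ and $2\hat\omega$. On $X_t$ put
\[
V_t=\frac{\tau^2\,V}{\ii dt\wedge d\bar t},\qquad \omega_t=\omega|_{X_t}=\ddb\log V_t .
\]
By (\ref{om}), $|\partial a_i|_{\omega_t}\le a_i$. The next proposition is all that we need to know about $\omega_t$.

\begin{prop}\label{model}
In any chart,
\begin{equation}\label{size}
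\omega\sim\sum_{j=0}^n\ii\beta_j\wedge\bar\beta_j .
\end{equation}
At the points of $X_t\cap\bar U$ where $b_0=\max_{j\le k}b_j$,
\begin{equation}\label{vol}
\omega_t^n\sim\prod_{j=1}^n\ii\beta_j\wedge\bar\beta_j\sim V_t .
\end{equation}
Consequently $\omega_t^n\sim V_t$ on all of $X_t$.
\end{prop}

\pf On $\bar U$, the function $a_j-b_j$ is smooth for $j\le k$, and $a_i$ is smooth for $i>k$. Hence for $j\le k$ we have $a_j\sim b_j$, and $\partial a_j/a_j+(b_j/a_j)\beta_j$ is bounded with respect to $\hat\omega$. So (\ref{om}) gives $\omega\sim\hat\omega+\sum_{j\le k}\ii\beta_j\wedge\bar\beta_j$. This is (\ref{size}), because $dz_j=b_jz_j\beta_j$ and $b_jz_j$ is bounded.

Suppose that $b_0$ is the largest of the $b_j$. By (\ref{rel}), $b_0\sim\tau$, and on $X_t$ the form $\beta_0$ is a combination of $\beta_1,\dots,\beta_k$ with coefficients in $[-1,0]$. We may therefore drop $\beta_0$ from (\ref{size}) on $X_t$, which proves the first half of (\ref{vol}). Since $dt\wedge dz_1\wedge\cdots\wedge dz_n=z_1\cdots z_k\,dz_0\wedge\cdots\wedge dz_n$,
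\[
V_t\sim\frac{\tau^2}{b_0^2\cdots b_k^2\,|z_1\cdots z_k|^2}\prod_{j=1}^n\ii dz_j\wedge d\bar z_j
=\frac{\tau^2}{b_0^2}\prod_{j=1}^n\ii\beta_j\wedge\bar\beta_j ,
\]
which proves the second half. The last assertion follows by permuting $z_0,\dots,z_k$ in each of the charts $U_\alpha$.
\done

\section{Convergence via the maximum principle}

\begin{theorem}\label{main}
$\omega_{E,t}\sim\omega_t$ on $X_t$.
\end{theorem}

\pf All norms and traces in this proof, and the Laplacian $\Delta={\rm tr}\,\ddb$, refer to $\omega_{E,t}$. Put
\[
u=\log(\omega_{E,t}^n/V_t),\qquad S={\rm tr}\,\omega_t .
\]
Then $\omega_{E,t}=\omega_t+\ddb u$, so $\Delta u=n-S$. We have $\omega_{E,t}\le\omega_t$ at a maximum of $u$, and $\omega_{E,t}\ge\omega_t$ at a minimum. As $\omega_t^n\sim V_t$, it follows that
\[
|u|\le C,\qquad \omega_{E,t}^n\sim\omega_t^n .
\]
It now suffices to bound $S$. Indeed, the eigenvalues of $\omega_t$ relative to $\omega_{E,t}$ are then bounded above, and their product is bounded below.

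For a local holomorphic $1$-form $\sigma$ on $X_t$, Bochner's formula reads $\Delta|\sigma|^2=|\nabla\sigma|^2-|\sigma|^2$. By the Cauchy-Schwarz inequality, $\Delta\log|\sigma|^2\ge-1$ wherever $\sigma\ne0$. Apply this to $dz_j/z_j$ for $j\le k$ and to $dz_j$ for $j>k$. Each $b_j$ is positive and pluriharmonic, so $\Delta\log b_j\le0$. Thus the forms $\beta_{\alpha j}$ of the chart $U_\alpha$, restricted to $X_t$, satisfy
\begin{equation}\label{boch}
\Delta\log|\beta_{\alpha j}|^2\ge-1\qquad\text{wherever }\beta_{\alpha j}\neq0 .
\end{equation}
By (\ref{size}) and $\omega\ge\frac12\hat\omega$, there is a constant $\Lambda$ such that, for all $\alpha$,
\[
\big|\max_j\log|\beta_{\alpha j}|^2-\log S\big|\le\Lambda,\qquad \Delta\eta_\alpha\ge-\Lambda S\qquad\text{on }X_t\cap\bar U_\alpha .
\]
Put $N=2\Lambda+1$ and $A=N\Lambda+1$, and consider the finitely many functions
\[
Q_{\alpha j}=\log|\beta_{\alpha j}|^2+N\eta_\alpha-Au
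\]
on the compact sets $X_t\cap\bar U_\alpha$. Let $Q_{\alpha j}(x)$ be the largest value taken by any of them. Every $y\in X_t$ lies in a chart $U_\gamma$ with $\eta_\gamma(y)=1$. Comparing $\max_{j'}Q_{\gamma j'}(y)$ with $Q_{\alpha j}(x)$ gives
\begin{equation}\label{comp}
\log S(y)-\Lambda+N-Au(y)\le\log S(x)+\Lambda+N\eta_\alpha(x)-Au(x).
\end{equation}
Take $y=x$. Then $N\eta_\alpha(x)\ge1$, so $x$ lies in the open set $U_\alpha$. Hence at $x$, by (\ref{boch}),
\[
0\ge\Delta Q_{\alpha j}\ge-1-N\Lambda S-A(n-S)=S-1-An .
\]
So $S(x)\le1+An$. Since $u$ is bounded, (\ref{comp}) now bounds $S(y)$ for every $y$.
\done

The maps $\psi_t$ depend only on the differential topology of the family.

\begin{prop}\label{maps}
There are smooth open embeddings $\psi_t:\reg\to X_t$ that satisfy (1) of theorem \ref{conv} and converge, in $C^\infty$ on compact sets, to the inclusion $\reg\subset\X$.
\end{prop}

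\pf Let $M$ be the real oriented blow-up of $\X$ along the $D_i$, obtained by passing to polar coordinates in $z_0,\dots,z_k$ in each chart. It is a manifold with corners, and the $r_i=\|s_i\|$ are smooth defining functions of its faces. The map $\theta=\arg t:M\to S^1$ is smooth, and $|t|=h\prod_ir_i$ with $h$ smooth and positive.

At a boundary point, $d\theta$ and the differentials of the $r_i$ that vanish there are independent. A partition of unity therefore gives a vector field $v$ near the compact set $\partial M$, and $\delta>0$, with
\[
v(\theta)=0,\qquad v(r_i)=1\ \text{ wherever }r_i<\delta .
\]
Put $r=\min_ir_i$. If $\epsilon$ is small, then on $\{0<|t|\le\epsilon\}$ we have $r<\delta$ and $v(\log|t|)\ge1/r-C>0$. In this region $|t|$ increases along the flow of $v$, and $r$ increases at unit speed. So every point flows back to $\partial M$ in time $r$, and every orbit starting on $\partial M$ crosses each level of $|t|$ in $(0,\epsilon)$ exactly once, transversally.

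Following the orbits gives a bijection from $\partial M\cap\{\theta=\arg t\}$ to $X_t$. It is a smooth embedding on each face, because $v$ is transverse to the faces. The part of the source where exactly one $r_i$ vanishes is a copy of $\reg$, and this defines $\psi_t$. The rest is the union of the corners $\{r_i=r_j=0,\ \theta=\arg t\}$, $i\neq j$, which have dimension $2n-1$. This proves (1). Finally, $v(|t|)>0$ also holds at boundary points where only one $r_i$ vanishes. By the implicit function theorem, $\psi_t(y)\in\X$ is a smooth function of $(|t|,\arg t,y)$ down to $|t|=0$, where it equals $y$.
\done

\noindent{\bf Proof of theorem \ref{conv}:} Each point of $\reg$ has a chart with $k=0$ that is the product of a disc in $z_0=t$ and a ball in $(z_1,\dots,z_n)$. By theorem \ref{main} and (\ref{size}), the matrix $(g_{p\bar q})$ of $g_{E,t}$ on this ball is uniformly equivalent to the identity. The Einstein equation says that $f=\log\det(g_{p\bar q})$ satisfies $f_{p\bar q}=g_{p\bar q}$. By (R), all derivatives of $g_{p\bar q}$ are bounded on smaller balls, uniformly in $t$.

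Thus every sequence $t\to0$ has a subsequence along which the $g_{E,t}$ converge smoothly in a countable family of such charts covering $\reg$. The changes of fibre coordinates depend holomorphically on $t$, so the limits define a K\"ahler metric $g$ on $\reg$ with ${\rm Ric}(g)=-g$. By proposition \ref{maps}, $\psi_t^*g_{E,t}\to g$ along this subsequence.

The function $\rho_i=\sum_{j\ne i}\log a_j$ is smooth on a neighborhood of $D_i\cap\reg$ in $\X$, and it is proper on $D_i\cap\reg$. Since $|\partial a_j|_{\omega_t}\le a_j$, theorem \ref{main} gives $|d\rho_i|_{g_{E,t}}\le C$. In the limit $|d\rho_i|_g\le C$, so $g$ is complete. By (U), $g$ does not depend on the subsequence, and it is the Cheng-Yau metric $g_{E,0}$. Hence the whole family converges. This proves (2), and (1) is contained in proposition \ref{maps}.
\done

\section{Weil-Petersson metric near the central fibre}

In this section norms are taken with respect to $\omega$ and $\omega_t$.

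\begin{prop}\label{lift}
There is a smooth section $W$ of $T^{1,0}\X|_{X_t}$ with $\pi_*W=t\,\partial/\partial t$ and
\[
\int_{X_t}|\bar\partial W|^2\,\omega_t^n\le C\tau^{-3}.
\]
\end{prop}

\pf Put $c=1/(4l+4)$. Since $\sum_ia_i=\tau+O(1)$, at every point of $X_t$ some $a_i$ is at least $2c\tau$. Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,c]$ and to $1$ on $[2c,\infty)$. Define two partitions of unity on $X_t$:
\[
w_i=\frac{\chi(a_i/\tau)}{\sum_j\chi(a_j/\tau)},\qquad \lambda_\alpha=\frac{\eta_\alpha}{\sum_\gamma\eta_\gamma}.
\]
Both have bounded gradients, the first because $|\partial a_i|\le a_i\le C\tau$. The $w_i$ are locally constant outside the closed set $E\subset X_t$ where at least two of the $a_i$ are $\ge c\tau$.

We claim that ${\rm vol}(X_t)\le C$ and ${\rm vol}(E)\le C/\tau$. It is enough to consider the part of a chart where $b_0$ is largest. There $(z_1,\dots,z_n)$ is injective on $X_t$, and each factor of the product in (\ref{vol}) has finite mass. At a point of $E$ we have $b_j\ge c\tau-C$ for some $1\le j\le k$. The mass of $\ii\beta_j\wedge\bar\beta_j$ on $\{b_j\ge R\}$ is $2\pi/R$, and the claim follows.

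If a coordinate $z$ of $U_\alpha$ defines $D_i$, let $\xi_{\alpha i}=z\,\partial/\partial z$. Then $\pi_*\xi_{\alpha i}=t\,\partial/\partial t$. If there is no such coordinate, then $a_i$ is bounded on $U_\alpha$, so $w_i=0$ there, and we omit the pair $(\alpha,i)$ from all sums. Put $W=\sum_{\alpha,i}\lambda_\alpha w_i\,\xi_{\alpha i}$, so that $\pi_*W=t\,\partial/\partial t$. Since $\sum_\alpha\bar\partial\lambda_\alpha=0$, on $X_t\cap U_\gamma$ we have
\[
\bar\partial W=\sum_{\alpha,i}\lambda_\alpha\,\bar\partial w_i\otimes\xi_{\alpha i}
+\sum_{\alpha,i}w_i\,\bar\partial\lambda_\alpha\otimes(\xi_{\alpha i}-\xi_{\gamma i}).
\]
By (\ref{size}), $|\xi_{\alpha i}|\le C/a_i$. Two local equations of the same component differ by a unit, so $\beta_{\gamma j}(\xi_{\alpha i}-\xi_{\gamma i})=O(\|s_i\|)$ for every $j$. Hence $|\xi_{\alpha i}-\xi_{\gamma i}|\le Ce^{-a_i/2}$. As $a_i\ge c\tau$ on the support of $w_i$, we obtain
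\[
|\bar\partial W|\le C\tau^{-1}{\bf 1}_E+Ce^{-c\tau/2}.
\]
Squaring and integrating proves the proposition.
\done

\noindent{\bf Proof of theorem \ref{wp}:} By definition, the Weil-Petersson norm of $\partial/\partial t$ is the $L^2$-norm, for $g_{E,t}$, of the harmonic representative of its Kodaira-Spencer class. The $T^{1,0}X_t$-valued form $\bar\partial W/t$ represents this class, and the harmonic representative has the least norm. Theorem \ref{main} and proposition \ref{lift} therefore give
\[
\Big\|\frac{\partial}{\partial t}\Big\|^2_{WP}\le\frac C{|t|^2}\int_{X_t}|\bar\partial W|^2\,\omega_t^n\le\frac{C}{|t|^2\tau^3}.
\]
The distance to $t=0$ is finite because $s^{-1}|\log s|^{-3/2}$ is integrable at $s=0$.
\done

\end{document}
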